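\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cur}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vf}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\swapnumbers
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{bem}[de]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[de]{Lemma}
\newtheorem{satz}[de]{Proposition}
\newtheorem{folg}[de]{Corollary}
\newtheorem{theo}[de]{Theorem}

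\title{Holonomy of complete Lorentzian Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the holonomy algebras of geodesically complete Lorentzian Einstein manifolds. For positive scalar curvature, completeness rules out special holonomy. For zero and negative scalar curvature, every special holonomy algebra that occurs locally is realised by a complete Einstein metric on $\rr^{n+2}$. The Ricci-flat case rests on a flexibility theorem: complete metrics are dense among the Ricci-flat Walker metrics on $\rr^{n+2}$ with Euclidean wave fronts. In particular, a recurrent lightlike vector field on a complete Ricci-flat manifold need not rescale to a parallel one. We also show that the Ehlers--Kundt conjecture fails even if geodesic completeness is strengthened to b-completeness.
\end{abstract}

\section{Introduction}

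Once a list of holonomy groups is known, one asks which of them belong to complete manifolds. For the Ricci-flat groups on Berger's list this question led to the metrics of Calabi \cite{Cal79} and of Bryant and Salamon \cite{BS89}. In Lorentzian signature the local theory is finished. The holonomy algebras were classified by B\'erard-Bergery and Ikemakhen \cite{BI93}, Leistner \cite{Lei07} and Galaev \cite{Gal06}, and those of Einstein metrics in \cite{GL08} and \cite{Gal10}. The special algebras belong to manifolds with a recurrent lightlike vector field. The Ricci-flat manifolds of this kind also matter in conformal geometry, since their tractor holonomy preserves a totally isotropic plane \cite{Lei06}. The realisation theorems say nothing about completeness, a question raised for the metrics of \cite{Gal06} by Leistner and Schliebner \cite{LS16}.

In this paper we solve the global problem for Einstein metrics. A subalgebra of $\so(1,n+1)$ is {\em indecomposable} if it preserves no proper non-zero non-degenerate subspace. A Riemannian holonomy algebra $\kk\subset\so(n)$ is a direct sum of irreducible ones, its {\em factors}, which act on mutually orthogonal subspaces, and it is trivial on the complement of these. We say that a factor is {\em of symmetric type} if it is the holonomy algebra of an irreducible Riemannian symmetric space. This includes $\so(k)$, $\mathfrak{u}(k)$ and $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$.

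\begin{theo}\label{main}
Let $n\ge2$ and $\Lambda\in\rr$, and let $\g\subset\so(1,n+1)$ be indecomposable. There is a geodesically complete Lorentzian manifold $(M,h)$ with $Ric=\Lambda h$ and holonomy algebra $\g$ if and only if either $\g=\so(1,n+1)$ or, up to conjugation, one of the following holds for a Riemannian holonomy algebra $\kk\subset\so(n)$.
\begin{enumerate}
\item $\Lambda<0$ and $\g=(\rr\oplus\kk)\ltimes\rr^n$, where $\kk$ annihilates no non-zero vector and all its factors are of symmetric type.
\item $\Lambda=0$ and $\g=(\rr\oplus\kk)\ltimes\rr^n$, where at least one factor of $\kk$ is of symmetric type.
\item $\Lambda=0$ and $\g=\kk\ltimes\rr^n$, where each factor of $\kk$, if there is any, is one of $\so(k)$ with $k\ge3$, $\mathfrak{su}(k)$, $\mathfrak{sp}(k)$, $\g_2$, $\mathfrak{spin}(7)$.
\end{enumerate}
In these three cases one can take $M=\rr^{n+2}$.
\end{theo}

Indecomposability is no restriction. By Wu's theorem \cite{Wu64}, the universal cover of a complete Lorentzian Einstein manifold is the product of a complete Riemannian Einstein manifold with either $(\rr,-dt^2)$ or an indecomposable Lorentzian one, and in dimension two or three the latter has constant curvature.

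Theorem \ref{main} should be compared with its local counterpart, which we shall use.

\begin{theo}[{\cite{Gal10}}]\label{local}
Let $(M,h)$ be a Lorentzian manifold of dimension $n+2\ge4$ with $Ric=\Lambda h$, whose holonomy algebra $\g$ is indecomposable and preserves a lightlike line. If $\Lambda\ne0$, then $\g$ is one of the algebras in item 1 above. If $\Lambda=0$, it is one of those in items 2 and 3. All these algebras occur.
\end{theo}

(The restriction $k\ge3$ in item 3 is not explicit in \cite{Gal10}. We check it in Lemma \ref{alg}.) Locally the sign of $\Lambda$ plays no role. For complete manifolds the three cases behave differently.

For $\Lambda>0$ the whole local list disappears, because of the following splitting theorem. It needs no assumption on causality or topology.

\begin{theo}\label{split}
Let $(M,h)$ be a geodesically complete Lorentzian manifold of dimension at least $4$ with $Ric=\Lambda h$, $\Lambda>0$, and with a parallel lightlike line bundle. Then its universal cover is the product of the universal cover of two-dimensional de Sitter space with a compact Riemannian Einstein manifold.
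\end{theo}

For $\Lambda<0$ the local examples of \cite{Gal10} are easily modified into complete ones, because symmetric spaces of non-compact type carry non-constant bounded harmonic functions.

The difficult case is $\Lambda=0$. Here we use the Walker metrics
\begin{equation}\label{metric}
h=2\,dz\Big(dx+\sum_{i=1}^nA_i\,dy_i+(x\vf+f)\,dz\Big)+\sum_{i=1}^ndy_i^2
\end{equation}
on $\rr^{n+2}$, where $A_i$, $\vf$ and $f$ are smooth functions of $(y,z)\in\rr^n\times\rr$. The Einstein equation prescribes the Laplacian of $f$ in $y$. In the examples of \cite{KG61} and \cite{Gal10} with $\kk\neq0$ it makes $f$ quartic, whereas the usual completeness criteria \cite{CFS03} require at most quadratic growth. The only freedom left in $f$ is to add a harmonic function, and a harmonic potential has no wells. Nevertheless this freedom suffices. Let $\cH$ be the Fr\'echet space of smooth functions $u(y,z)$ that are harmonic in $y$, with the topology of $C^\infty$ convergence on compact sets.

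\begin{theo}\label{generic}
Let $n\ge2$ and let $h$ be a metric of the form \eqref{metric} for which $\vf$ vanishes outside some slab $|z|\le z_0$. The metrics $h_u=h+2u\,dz^2$, $u\in\cH$, all have the same Ricci tensor. For $u$ in a dense $G_\delta$ subset of $\cH$ the metric $h_u$ is geodesically complete, and if $\vf=0$ it is even b-complete.
\end{theo}

The closest earlier work concerns four-dimensional pp-waves, that is, $n=2$, $A=0$ and $\vf=0$. Ehlers and Kundt \cite{EK62} conjectured that the complete Ricci-flat ones are plane waves, and Flores and S\'anchez \cite{FS20} proved this for polynomially bounded $f$. Recently Cairo \cite{Cai26a} disproved the conjecture. Her examples include universal ones and ones independent of $z$, so for geodesic completeness of pp-waves the flexibility in Theorem \ref{generic} is her discovery. The holonomy of a pp-wave lies in $\rr^n$. To reach the other algebras one has to admit $A\neq0$ and $\vf\neq0$. Then the transverse motion of a geodesic no longer decouples: it feels a force proportional to $x$, and $\dot x$ is quadratic in the transverse velocity. The statement about b-completeness, which concerns all curves and not only geodesics, is to our knowledge new even for pp-waves.

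Our proof borrows the mechanism of radio-frequency multipole ion traps \cite{Pau90}, \cite{Ger92}: a rapidly oscillating harmonic potential acts on average as a well. We combine it with classical averaging and Baire's theorem. The resulting metrics are smooth but not explicit, and we claim no causality properties for them. Indeed, a Ricci-flat pp-wave on $\rr^4$ is distinguishing only if it is a plane wave \cite{Cai26b}.

\bigskip

Section \ref{prelim} collects the facts on holonomy and completeness that we need. Theorem \ref{split} is proved in Section \ref{pos}, and the examples with $\Lambda<0$ are given in Section \ref{neg}. In Section \ref{flat} we reduce the completeness of \eqref{metric} to a property of a control system, and in Section \ref{trap} we show that this property is generic. Section \ref{proof} contains the proof of Theorem \ref{main}. We end with consequences for pp-waves and for a question in \cite{Lei06}.

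\section{Lorentzian manifolds with a parallel lightlike line}\label{prelim}

\paragraph{Curvature and holonomy.}
Manifolds are smooth and connected, and Lorentzian metrics have signature $(-,+,\dots,+)$. We put $\cur(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and $Ric(V,W)=\tr(U\mapsto\cur(U,V)W)$.

Let $n\ge2$. An indecomposable proper subalgebra of $\so(1,n+1)$ preserves a lightlike line $\rr X$ \cite{DO01}. We use bases $(X,E_1,\dots,E_n,Z)$ whose only non-zero products are $h(X,Z)=h(E_i,E_i)=1$. The stabiliser of $\rr X$ is $(\rr\oplus\so(n))\ltimes\rr^n$. The $\rr$-component of an element is its eigenvalue on $X$, its $\so(n)$-component is its action on the {\em screen} $X^\bot/\rr X$, and $v\in\rr^n$ acts by $E_i\mapsto v_iX$, $Z\mapsto-\sum v_iE_i$. Every subalgebra containing $\rr^n$ is indecomposable \cite{BI93}.

Let $\cX\subset TM$ be a parallel lightlike line bundle. Its local non-vanishing sections $X$ are the {\em recurrent} lightlike vector fields, and its curvature is the $2$-form $r$ with $\cur(U,V)X=r(U,V)X$. The pair symmetry of $\cur$ and the definition of $Ric$ give
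\begin{equation}\label{basic}
\cur(X,Y)=0\ \text{ for }Y\in\cX^\bot,\qquad Ric(V,X)=r(X,V).
\end{equation}

\paragraph{Weak curvature tensors.}
For a subalgebra $\kk$ of an orthogonal algebra, let $\cK(\kk)$ be the space of algebraic curvature tensors with values in $\kk$. By the Ambrose--Singer theorem, a holonomy algebra is spanned by the values of such tensors, and these can be taken Ricci-flat if the metric is. For $\kk\subset\so(n)$ we also use the space
\[
\cP(\kk)=\{P\in\mathrm{Hom}(\rr^n,\kk)\mid \la P(a)b,c\ra+\la P(b)c,a\ra+\la P(c)a,b\ra=0\}
\]
and the trace $t(P)=\sum_iP(e_i)e_i\in\rr^n$. The following lemma is essentially contained in \cite{Gal10}.

\begin{lem}\label{alg}
Let $\kk\subset\so(n)$ be a Riemannian holonomy algebra.
\begin{enumerate}
\item $\kk$ is spanned by the values of the elements of $\cP(\kk)$. If $\kk$ has a factor of symmetric type, then $t(P)\ne0$ for some $P\in\cP(\kk)$.
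\item If $\kk$ is as in item 3 of Theorem \ref{main}, it is spanned by the values of those $P\in\cP(\kk)$ with $t(P)=0$.
\item If $\kk\ltimes\rr^n$ is the holonomy algebra of a Ricci-flat Lorentzian metric, then $\so(2)$ is not a factor of $\kk$.
\end{enumerate}
\end{lem}

\begin{proof}
For $R\in\cK(\kk)$ and $v\in\rr^n$, the map $P=R(\cdot,v)$ lies in $\cP(\kk)$ and has $t(P)=-Ric(v)$. This gives the first statement, as an irreducible symmetric space is not Ricci-flat. It also gives the second for all factors except $\so(3)$, since these are holonomy algebras of Ricci-flat Riemannian metrics. For $\so(3)$ take $P(a)b=(Sa)\times b$ with $S$ symmetric, trace-free and invertible.

For the third statement, let $R\in\cK(\kk\ltimes\rr^n)$ be Ricci-flat. Then $R(X,\cdot)=0$. For every vector $V$, the map $P(e_i)=pr_{\so(n)}R(E_i,V)$ lies in $\cP(\kk)$ and has $\la t(P),e_i\ra=-Ric(V,E_i)=0$. The values of all such $P$ span $\kk$. Suppose that a factor $\so(2)$ acts on the span of $e_1,e_2$. The cyclic identity gives $\la P(e_i)e_1,e_2\ra=0$ for $i>2$, and $t(P)=0$ gives the same for $i=1,2$. This is a contradiction.
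\end{proof}

\paragraph{Completeness.}
`Complete' always means geodesically complete. To prove it, it suffices to show that the velocity of every geodesic $\gamma:[0,s_0)\to M$ with $s_0<\infty$ stays in a compact subset of $TM$.

The {\em generalised affine length} of a $C^1$ curve is the integral of the Euclidean norm of the components of $\dot\gamma$ in a frame parallel along $\gamma$. Whether it is finite does not depend on the frame. A manifold is {\em b-complete} if every $C^1$ curve $[0,s_0)\to M$ of finite generalised affine length has an endpoint \cite{Sch71}, \cite[Section 8.1]{HE73}. This implies geodesic completeness, and it is the definition of a singularity-free space-time adopted in \cite{HE73}.

\section{Einstein spaces with positive scalar curvature}\label{pos}

The coordinates and equations in the next lemma are due to Galaev and Leistner \cite{GL10}, following Gibbons and Pope \cite{GP08}. We derive them in a way which shows that the level sets of $(x,z)$ form a global foliation.

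\begin{lem}\label{coords}
Let $Ric=\Lambda h$ with $\Lambda\ne0$, and let $\cX$ be a parallel lightlike line bundle with curvature $r$. Then $\cS=\ker r$ is an integrable complement of $\cX$ in $\cX^\bot$, and its leaves are Einstein with constant $\Lambda$. Locally there are a section $X=\grad z$ of $\cX$ and a function $f$ with the following properties. The field $X$ is parallel along $\cX^\bot$. If $Z$ is the lightlike field orthogonal to $\cS$ with $h(X,Z)=1$, and
\[
KY=pr_{\cS}\nabla_YZ\quad(Y\in\cS),\qquad T=pr_{\cS}\nabla_ZZ,
\]
then $K$ is symmetric and
\begin{equation}\label{ray}
\nabla_XZ=0,\qquad\tr K=0,\qquad T=-\grad_{\cS}f,\qquad\dv_{\cS}T=\tr K^2 .
\end{equation}
Here gradient and divergence are those of the leaves of $\cS$.
\end{lem}

\begin{proof}
As $\cX^\bot$ is parallel, it is integrable, so $\cX$ is locally spanned by a gradient $X=\grad z$. The Hessian of $z$ is symmetric, hence $\nabla X=\Lambda x\,dz\otimes X$ for some function $x$. Thus $r=\Lambda\,dx\wedge dz$, and \eqref{basic} gives $X(x)=1$. So $\cS=\ker dx\cap\ker dz$ is an integrable complement of $\cX$ in $\cX^\bot$. In particular $K$ is symmetric. The second fundamental form of a leaf has values in the lightlike line $\cX$. By the Gauss equation the curvature of the leaf is therefore the restriction of that of $M$, and by \eqref{basic} the same holds for its Ricci tensor.

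For a section $Y$ of $\cS$, the field $\nabla_XY=[X,Y]$ annihilates $x$ and $z$ and so lies in $\cS$. Together with $\nabla_XX=0$ this gives $\nabla_XZ=0$, and then $[X,Z]=-\Lambda xX$. Choose independent first integrals $y_1,\dots,y_n$ of the integrable distribution spanned by $X$ and $Z$. In the coordinates $(x,y,z)$ the fields $\del_i=\del/\del y_i$ span $\cS$, and
\[
X=\del_x,\qquad Z=\del_z-\big(\half\Lambda x^2+f(y,z)\big)\del_x
\]
for some function $f$. The functions $g_{ij}=h(\del_i,\del_j)$ do not depend on $x$, because $\nabla_X\del_i=\nabla_{\del_i}X=0$. Using $[Z,\del_i]=(\del_if)X$ we find
\[
\nabla_{\del_i}Z=K\del_i,\qquad\nabla_Z\del_i=K\del_i+(\del_if)X,\qquad\nabla_ZZ=-\Lambda xZ-\grad_{\cS}f.
\]
Hence $K=\half g^{-1}\del_zg$ is independent of $x$. Modulo $X$ we obtain
\[
\cur(\del_i,Z)Z\equiv-\Lambda xK\del_i-\nabla_{\del_i}\grad_{\cS}f-(\del_zK)\del_i-K^2\del_i,
\]
and the trace of this is
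\[
0=Ric(Z,Z)=-\Lambda x\tr K+\dv_{\cS}T-\del_z\tr K-\tr K^2 .
\]
Only the first term depends on $x$. So $\tr K=0$, and \eqref{ray} follows.
\end{proof}

The leaves of $\cS$ need not be totally geodesic, so the following requires an argument.

\begin{lem}\label{leaves}
If, in addition, $(M,h)$ is complete, then the leaves of $\cS$ are complete.
\end{lem}

\begin{proof}
Let $v\in\cS_p$, and let $\gamma:\rr\to M$ be the geodesic of $M$ with $\dot\gamma(0)=v$. It is tangent to $\cX^\bot$. Let $X(s)\neq 0$ be a parallel section of $\cX$ along $\gamma$, and put
\[
\Gamma(s,t)=\exp_{\gamma(s)}(tX(s)),\qquad(s,t)\in\rr^2 .
\]
Then $\del_t\Gamma$ spans $\cX$, and $J=\del_s\Gamma$ is the Jacobi field along $\Gamma(s,\cdot)$ with initial value $\dot\gamma(s)\in\cX^\bot$ and initial derivative zero. By \eqref{basic} the parallel field with this initial value solves the Jacobi equation. Hence $J\in\cX^\bot$ and $\nabla_tJ=\nabla_s\del_t\Gamma=0$. Again by \eqref{basic}, $\nabla_t\nabla_sJ=\cur(\del_t\Gamma,J)J=0$, so $\nabla_sJ=0$ everywhere. Thus $J$ and $\del_t\Gamma$ are parallel along $\Gamma$.

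Normalise $Z$ along $\Gamma$ by $h(\del_t\Gamma,Z)=1$. By \eqref{ray} we have $\nabla_tZ=0$, so $h(J,Z)$ is a function of $s$ alone. Define $t(s)=-\int_0^sh(J,Z)$ and $c(s)=\Gamma(s,t(s))$ for all $s\in\rr$. Then $\dot c=J+\dot t\,\del_t\Gamma$ is orthogonal to $\cX$ and to $Z$. So $c$ runs in the leaf through $p$, and $\dot c(0)=v$. Its acceleration $\ddot t\,\del_t\Gamma$ is normal to the leaf. Hence $c$ is a geodesic of the leaf, defined on $\rr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $N$ be the universal cover of a leaf of $\cS$. By the two lemmas and Myers' theorem, $N$ is compact. Since $r$ vanishes on $\cS$, the pull-back of $\cX$ to $N$ has a parallel section $X\neq 0$, which determines $Z$ along $N$. If $Z$ is multiplied by a function $\mu$, then $K$ is multiplied by $\mu$ and $T$ by $\mu^2$. So $K$ and $T$ are globally defined on $N$. Locally $X$ is a constant multiple of the field in Lemma \ref{coords}. Therefore $T$ is locally a gradient and $\dv T=\tr K^2$ on $N$.

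Integration over $N$ gives $K=0$. As $N$ is simply connected, $T$ is then the gradient of a harmonic function, and so $T=0$. This holds for every leaf. Together with $\nabla_XZ=0$ it shows that $\cX\oplus\rr Z$ and $\cS$ are parallel. By Wu's theorem the universal cover of $M$ is the product of a complete, simply connected Lorentzian surface of curvature $\Lambda$ with $N$.
\end{proof}

\begin{bem}
Lemma \ref{coords} also shows that a {\em closed} Einstein manifold with a parallel lightlike line bundle is Ricci-flat, whether it is complete or not. Suppose $\Lambda\neq0$, and pass to a finite cover on which $\cX$ is trivial and $\cS$ is oriented. Then $r$ is exact, and the global form $\sqrt{\det g}\,dy_1\wedge\dots\wedge dy_n$ is closed because $\tr K=0$. Their wedge product is an exact volume form, which is impossible.
\end{bem}

\section{Einstein spaces with negative scalar curvature}\label{neg}

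Let $\Lambda<0$ and let $\kk$ be as in item 1 of Theorem \ref{main}. Then $\kk$ is the holonomy algebra of a product $(N,g)$ of irreducible symmetric spaces $N_j$ of non-compact type, which we scale so that $Ric^g=\Lambda g$. It is diffeomorphic to $\rr^n$. Each $N_j$ carries a non-constant bounded harmonic function $u_j$ \cite{Fur63}. We put $u=\sum u_j$. Its gradient is bounded, by homogeneity and the interior estimates for harmonic functions. Fix $\chi\in C_c^\infty(\rr)$ with $\chi(0)=1$. The following is a global version of an ansatz in \cite{Gal10}.

\begin{satz}\label{negative}
The metric
\[
h=2\,dz\,(dx+H\,dz)+g,\qquad H=\half\Lambda(x^2+1)+\chi(z)u,
\]
on $\rr\times N\times\rr$ is complete, satisfies $Ric=\Lambda h$, and has holonomy algebra $(\rr\oplus\kk)\ltimes\rr^n$.
\end{satz}

\begin{proof}
Put $X=\del_x$ and $Z=\del_z-H\del_x$, and let $Y,Y'$ be vector fields on $N$. Then
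\begin{gather*}
\nabla X=\Lambda x\,dz\otimes X,\qquad\nabla Y=\nabla^gY+\chi Y(u)\,dz\otimes X,\\
\nabla Z=-dz\otimes(\Lambda xZ+\chi\grad u).
\end{gather*}
So the holonomy algebra lies in $(\rr\oplus\kk)\ltimes\rr^n$. With respect to this decomposition,
\[
\cur(X,Z)=\Lambda\in\rr,\qquad\cur(Y,Y')=\cur^g(Y,Y')\in\kk,\qquad\cur(Y,Z)=\chi\Hess u(Y)\in\rr^n .
\]
Since $u$ is harmonic, $Ric=\Lambda h$. A bounded non-constant function on $N_j$ cannot have vanishing Hessian. Hence there is a point with $z=0$ at which all $\Hess u_j$ are non-zero. At this point the holonomy algebra contains $\rr$, $\kk$ and a non-zero vector in each of the irreducible $\kk$-modules $TN_j$. So it equals $(\rr\oplus\kk)\ltimes\rr^n$.

Let $\gamma:[0,s_0)\to M$ be a geodesic with $s_0<\infty$, and let $q$ be the $TN$-component of $\dot\gamma$. Put $a=\dot z$, $b=x\dot z$ and $e=h(\dot\gamma,\del_z)=\dot x+2Ha$. The geodesic equations give
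\begin{gather*}
\dot a=\Lambda ab,\qquad\dot b=a\big(e-(\Lambda+2\chi u)a\big),\qquad\dot e=\chi'u\,a^2,\\
\nabla^g_sq=a^2\chi\grad u,\qquad\dot x=e-\Lambda bx-(\Lambda+2\chi u)a .
\end{gather*}
The sign of $a$ is constant, so $z$ is monotone. If $z$ were unbounded, $\gamma$ would eventually stay outside the support of $\chi$. There $e$ and $(a-e/\Lambda)^2+b^2$ are constant, so $a$ and hence $z$ would be bounded after all. Thus $\int|a|\,ds<\infty$. The first three equations give $|\frac{d}{ds}(a,b,e)|\le C|a|\,|(a,b,e)|$, so $a$, $b$ and $e$ are bounded by Gronwall's lemma. By the last two equations $|q|$, $x$ and $\dot x$ are bounded. As $N$ is complete, $\dot\gamma$ stays in a compact set.
\end{proof}

\section{Walker metrics with Euclidean wave fronts}\label{flat}

Let $h$ be of the form \eqref{metric}. From now on $\del$, $\del^2$, $\dv$ and $\Delta$ denote the Euclidean gradient, Hessian, divergence and Laplacian in $y$. We put
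\[
H=x\vf+f,\qquad F_{ij}=\del_iA_j-\del_jA_i,\qquad G_0=\del f-\vf A-\del_zA,\qquad G=x\,\del\vf+G_0,
\]
and use the frame $X=\del_x$, $E_i=\del_i-A_i\del_x$, $Z=\del_z-H\del_x$. Its non-zero brackets are $[X,Z]=-\vf X$, $[E_i,E_j]=-F_{ij}X$ and $[E_i,Z]=-G_iX$. With $\alpha_i=G_i\,dz+\half\sum_jF_{ij}\,dy_j$, the Koszul formula gives
\begin{equation}\label{conn}
\begin{aligned}
\nabla X&=\vf\,dz\otimes X,\\
\nabla E_i&=\half\textstyle\sum_jF_{ij}\,dz\otimes E_j+\alpha_i\otimes X,\\
\nabla Z&=-\vf\,dz\otimes Z-\textstyle\sum_i\alpha_i\otimes E_i .
\end{aligned}
\end{equation}
Hence the curvature is
\begin{equation}\label{curv}
\cur X=d\vf\wedge dz\otimes X,\qquad\cur E_i=\half\textstyle\sum_jdF_{ij}\wedge dz\otimes E_j+\beta_i\otimes X,
\end{equation}
where $\beta_i=d\alpha_i-\half\sum_jF_{ij}\,dz\wedge\alpha_j-\vf\,\alpha_i\wedge dz$. The only components of the Ricci tensor that can be non-zero are (compare \cite{GP08})
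\begin{equation}\label{ric}
\begin{aligned}
Ric(Z,E_i)&=\del_i\vf+\half\textstyle\sum_j\del_jF_{ij},\\
Ric(Z,Z)&=-x\Delta\vf-\Delta f+\del_z\dv A+Q,
\end{aligned}
\end{equation}
with $Q=2\la A,\del\vf\ra+\vf\dv A+\frac14\sum_{i,j}F_{ij}^2$. In particular, adding an element of $\cH$ to $f$ does not change the Ricci tensor. The metric is Ricci-flat if and only if
\begin{equation}\label{vac}
\del_i\vf=-\half\textstyle\sum_j\del_jF_{ij}\qquad\text{and}\qquad\Delta f=\del_z\dv A+Q,
\end{equation}
since the first equation implies $\Delta\vf=0$.

Both notions of completeness are governed by one system of ordinary differential equations.

\begin{de}
A {\em trajectory} of $h$ is a $C^1$ curve $(x,y,z,p,\lambda):[0,s_0)\to\rr^{n+2}\times\rr^n\times\rr$ which solves
\begin{equation}\label{control}
\begin{aligned}
\dot z&=a,&\dot y&=ap+w,\\
\dot\lambda&=-2a\vf\lambda,\qquad&\dot p&=a(G+Fp-\vf p)+\half Fw,\\
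&&\dot x&=a\big(\lambda-\half|p|^2-\la A,p\ra-x\vf-f\big)
\end{aligned}
\end{equation}
for some continuous {\em controls} $a(s)\in\rr$ and $w(s)\in\rr^n$. Its {\em cost} is $\int(|a|+|w|)\,ds$. For $L\in\mathbb N$, an {\em $L$-trajectory} is one of cost at most $L$ whose initial point has norm at most $L$. We call $h$ {\em $L$-confining} if all $L$-trajectories lie in one compact set.
\end{de}

\begin{satz}\label{criterion}
Let $h$ be $L$-confining for every $L$. If $\vf$ vanishes outside a slab $|z|\le z_0$, then $h$ is complete. If $\vf=0$, then $h$ is b-complete.
\end{satz}

\begin{proof}
By assumption every trajectory of finite cost is bounded. Let $\gamma$ be a geodesic on $[0,s_0)$ with $s_0<\infty$, and write $\dot\gamma=aZ+\sum q_iE_i+cX$. Then $\dot z=a$, $\dot y=q$ and $\dot x=c-\la A,q\ra-Ha$, and by \eqref{conn}
\[
\dot a=\vf a^2,\qquad\dot q=a^2G+aFq,\qquad\dot c=-a(\la G,q\ra+\vf c).
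\]
If $a$ vanishes somewhere, it vanishes identically. Then $q$ and $c$ are constant, and $\dot\gamma$ stays in a compact set.

Otherwise put $p=q/a$ and $\lambda=h(\dot\gamma,\dot\gamma)/2a^2$, so that $c=a(\lambda-\half|p|^2)$. Then $(\gamma,p,\lambda)$ is a trajectory with $w=0$. The function $z$ is monotone, and $a$ is constant while $|z|>z_0$. Hence $z$ is bounded and the cost is finite. So $\gamma$, $p$ and $\lambda$ are bounded. As $\frac{d}{ds}\log|a|=\vf\dot z$, also $a$ is bounded, and with it $q$ and $c$. This proves completeness.

Now let $\vf=0$, so that $X$ is parallel, and let $\gamma$ be a $C^1$ curve of finite generalised affine length. The parallel translate of $Z$ along $\gamma$ has the form $\hat Z=Z+\sum p_iE_i-\half|p|^2X$. Put $a=\dot z$ and $w=\dot y-ap$. By \eqref{conn},
\[
\dot p=aG+\half F\dot y+\half aFp=a(G+Fp)+\half Fw.
\]
The orthogonal complement of $X$ and $\hat Z$ is parallel along $\gamma$. It has the orthonormal basis $E_i-p_iX$, and $h(\dot\gamma,E_i-p_iX)=w_i$. So the finiteness of the length means that $|a|$, $|w|$ and $|h(\dot\gamma,\hat Z)|$ are integrable.

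Since $\vf=0$, the equations for $(y,z,p)$ in \eqref{control} involve neither $x$ nor $\lambda$. Solving the other two equations by quadrature, we see that $(y,z,p)$ is part of a trajectory of finite cost. Hence it is bounded, and $\dot z$ and $\dot y$ are integrable. So is the $x$-component of $\dot\gamma$, because
\[
h(\dot\gamma,\hat Z)=\dot x+\la A+p,\dot y\ra+(f-\half|p|^2)\,a .
\]
Thus $\gamma$ has an endpoint.
\end{proof}

\section{Confinement by harmonic functions}\label{trap}

We now construct a harmonic function which is tiny on a given compact set and turns back all $L$-trajectories further out. It is a sum of rotating multipoles of high order $m$. Averaging requires a frequency that is exponentially large in $m$. The base of this exponential does not depend on the radius of the trap, so for a large radius the decay of the multipoles towards the centre compensates for it.

\begin{satz}\label{key}
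Let $n\ge2$, let $h$ be any metric of the form \eqref{metric}, and let $k,L\in\mathbb N$. There is a $u\in\cH$ such that $h_u$ is $L$-confining and all derivatives of $u$ of order at most $k$ are bounded by $1/k$ on $\{|y|\le k\}$.
\end{satz}

\begin{proof}
Fix $\rho$ with
\begin{equation}\label{rho}
\rho>1000^{k+1}k,\qquad\rho\ge16nL .
\end{equation}
Let $m$ be a large integer. The constants $C$, and those implied by $O(\cdot)$, may depend on $h$, $k$, $L$ and $\rho$, but not on $m$.

\medskip\noindent{\em Step 1: The perturbation.}
For $j=2,\dots,n$ put $\zeta_j=(y_1+iy_j)/\rho$, and define
\[
\psi(y,\tau)=\sum_{j=2}^n\mathrm{Re}\big(e^{ij\tau}\zeta_j^m\big),\qquad\omega=1000^m,\qquad u(y,z)=\omega\,(\del_\tau\psi)(y,\omega z).
\]
Then $u\in\cH$. On $\{|y|\le k\}$ its derivatives of order at most $k$ are $O\big(m^k(1000^{k+1}k/\rho)^m\big)$, which tends to zero by \eqref{rho}. It remains to show that $h_u$ is $L$-confining for large $m$.

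The $j$-th summand of $\psi$ has gradient of length $\ell_j=(m/\rho)|\zeta_j|^{m-1}$. The summands have different frequencies, so the mean of $\half|\del\psi|^2$ over $\tau\in[0,2\pi]$ is
\[
W(y)=\half\textstyle\sum_j\ell_j^2 .
\]
Both $|\del\ell_j|$ and the operator norm of the Hessian of the $j$-th summand equal $m(m-1)\rho^{-2}|\zeta_j|^{m-2}$. Where $|\zeta_j|\ge\half$, this is at most $2m\ell_j/\rho$. Where $|\zeta_j|\le\half$, it tends to zero uniformly as $m\to\infty$, and so does $\ell_j$. Hence for large $m$
\begin{equation}\label{wall}
|\del\psi|\le n\sqrt{2W},\qquad|\del^2\psi|\le\frac{2nm}{\rho}\sqrt{2W}+1,\qquad|\del W|\le\frac{4m}{\rho}W+1 .
\end{equation}

\medskip\noindent{\em Step 2: Removing the large terms.}
The system for $h_u$ is \eqref{control} with $f+u$ in place of $f$. We substitute
\[
\xi=x+\psi(y,\omega z),\qquad v=p-\del\psi(y,\omega z).
\]
The terms $u$ and $\del u$ cancel. With $G_0$ still formed from $f$, we obtain $\dot z=a$, $\dot\lambda=-2a\vf\lambda$ and
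\begin{align*}
\dot y&=a(v+\del\psi)+w,\\
\dot v&=a\big((\xi-\psi)\del\vf+G_0+(F-\vf-\del^2\psi)(v+\del\psi)\big)+(\half F-\del^2\psi)w,\\
\dot\xi&=a\big(\lambda-\half|v|^2+\half|\del\psi|^2-\la A,v+\del\psi\ra-(\xi-\psi)\vf-f\big)+\la\del\psi,w\ra .
\end{align*}
For $\eta=(\xi,y,z,v,\lambda)$ we write this as
\[
\dot\eta=a\,V(\eta,\omega z)+B(\eta,\omega z)w .
\]
Here $V(\eta,\tau)$ and $B(\eta,\tau)$ are $2\pi$-periodic in $\tau$ and do not contain $\omega$. The mean $\bar V$ of $V$ over $\tau$ has the components $\bar V^z=1$, $\bar V^\lambda=-2\vf\lambda$, $\bar V^y=v$ and
\begin{align*}
\bar V^v&=\xi\,\del\vf+G_0+(F-\vf)v-\del W,\\
\bar V^\xi&=\lambda-\half|v|^2+W-\la A,v\ra-\xi\vf-f .
\end{align*}

\medskip\noindent{\em Step 3: An energy.}
Let $D$ be the compact set of those $(y,z)$ with $|z|\le2L$ and $|\zeta_j|\le2$ for all $j$. Put $\kappa=1+\max_D|\vf|$, $\sigma=\sqrt{1+\xi^2+\lambda^2}$ and
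\[
\cE(\eta)=\half|v|^2+W-\xi\vf+\kappa\sigma .
\]
Over $D$ we have
\begin{equation}\label{lower}
\cE\ge\half|v|^2+W+\sigma\ge1 .
\end{equation}
The term $-\xi\vf$ is there to cancel $\xi\la\del\vf,v\ra$ in the derivative of $\cE$, which could not be bounded linearly in $\cE$. Indeed, since $F$ is skew,
\[
d\cE(\bar V)=\la v,G_0\ra-\vf|v|^2-\xi\,\del_z\vf+\Big(\frac{\kappa\xi}{\sigma}-\vf\Big)\bar V^\xi-\frac{2\kappa\vf\lambda^2}{\sigma}.
\]
Moreover,
\[
d\cE(Bw)=\la\del W-\xi\,\del\vf,w\ra+\la v,(\half F-\del^2\psi)w\ra+\Big(\frac{\kappa\xi}{\sigma}-\vf\Big)\la\del\psi,w\ra .
\]
From \eqref{wall}, \eqref{lower}, $|v|\sqrt{2W}\le\cE$ and $2n+4\le4n$ we conclude that, over $D$,
\begin{equation}\label{energy}
|d\cE(\bar V)|\le C\,\cE,\qquad|d\cE(Bw)|\le\Big(C+\frac{4nm}{\rho}\Big)\cE\,|w| .
\end{equation}

\medskip\noindent{\em Step 4: Averaging.}
Consider the compact set $\Omega=\{\eta\mid(y,z)\in D,\ \cE(\eta)\le2^m\}$ and the function
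\[
S(\eta,\tau)=\int_0^\tau d\cE_\eta\big(V(\eta,t)-\bar V(\eta)\big)\,dt,
\]
which is $2\pi$-periodic in $\tau$. We write $dS$ for its differential in $\eta$.

On $\Omega$ the variables $\xi$, $v$, $\lambda$ and the $y$-derivatives of $\psi$ of order at most three are $O(3^m)$. The entries of $V$, of $B$ and of their first $\eta$-derivatives are polynomials of degree at most two in these quantities, with coefficients that are fixed smooth functions of $(y,z)$. So they are $O(9^m)$. The first and second derivatives of $\cE$ are also $O(9^m)$. Hence $S$ and $dS$ are $O(81^m)$, and $dS(V)$ and $dS\circ B$ are $O(729^m)$. Since $\omega=1000^m$, for large $m$ we have on $\Omega$, for all $\tau$,
\begin{equation}\label{small}
|S|\le\omega/2,\qquad|dS(aV+Bw)|\le\omega\,(|a|+|w|).
\end{equation}

Along a trajectory put $\tilde\cE=\cE(\eta)-\omega^{-1}S(\eta,\omega z)$. By the definition of $S$,
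\[
\frac{d\tilde\cE}{ds}=a\,d\cE(\bar V)+d\cE(Bw)-\omega^{-1}dS(aV+Bw).
\]
As long as $\eta\in\Omega$, the estimates \eqref{lower}, \eqref{energy} and \eqref{small} give $\half\cE\le\tilde\cE\le2\cE$ and
\begin{equation}\label{gron}
\Big|\frac{d\tilde\cE}{ds}\Big|\le\Big(C+\frac{8nm}{\rho}\Big)(|a|+|w|)\,\tilde\cE .
\end{equation}

\medskip\noindent{\em Step 5: Conclusion.}
Consider an $L$-trajectory of $h_u$. It has $|z|\le2L$ throughout. At its initial point $|\zeta_j|\le\half$ for all $j$, so $\psi$, $\del\psi$ and $W$ are bounded there independently of $m$, and $\cE(\eta(0))\le C$. At points over $D$ with $|\zeta_j|=2$ for some $j$ we have, for large $m$,
\[
\cE\ge W\ge\frac{m^2}{2\rho^2}\,4^{m-1}>2^m .
\]
So the trajectory starts in $\Omega$, and it can leave $\Omega$ only after reaching $\cE=2^m$. But as long as it is in $\Omega$, \eqref{gron} and \eqref{rho} give
\[
\cE\le C\exp(8nmL/\rho)\le Ce^{m/2},
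\]
which is less than $2^m$ for large $m$. The constants do not depend on the trajectory. So for one large $m$ all $L$-trajectories remain in $\Omega$, and $h_u$ is $L$-confining.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The statement about the Ricci tensor follows from \eqref{ric}. Let $\mathcal U_L$ be the set of those $u\in\cH$ for which $h_u$ is $L$-confining. Applying Proposition \ref{key} to the metrics $h_u$ shows that $\mathcal U_L$ is dense.

It is also open. Let $u\in\mathcal U_L$. The system for $h_u$ has a solution on the whole parameter interval for all controls and initial points admissible for an $L$-trajectory, since these solutions stay bounded. Choose a closed ball containing the $1$-neighbourhood of all of them, and let $\ell$ be a Lipschitz constant on this ball for the coefficients of $a$ and $w$ in \eqref{control}. If $u'$ is close enough to $u$, the coefficients for $h_{u'}$ differ from these on the ball by less than $\delta=e^{-\ell L}/2L$. By Gronwall's lemma, an $L$-trajectory of $h_{u'}$ stays within $\delta Le^{\ell L}=\half$ of the $L$-trajectory of $h_u$ with the same controls and initial point. So $u'\in\mathcal U_L$.

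By Baire's theorem $\bigcap_L\mathcal U_L$ is a dense $G_\delta$ set, and Proposition \ref{criterion} applies to each of its elements.
\end{proof}

For approximation on compact sets, the assumption on $\vf$ can be dropped.

\begin{folg}
For $n\ge2$, every Ricci-flat metric of the form \eqref{metric} is a limit, in $C^\infty$ on compact sets, of complete Ricci-flat metrics of this form.
\end{folg}

\begin{proof}
A non-zero differential operator with constant coefficients maps $C^\infty(\rr^{n+1})$ onto itself \cite{Mal56}. So there are smooth $f_1$, $f_2$ with $\Delta f_1=Q$ and $\Delta f_2=\dv A$. Let $\chi(z)$ have compact support and be equal to $1$ on a long interval. Then
\[
\chi A,\qquad\chi\vf,\qquad\chi f+(\chi^2-\chi)f_1+\chi'f_2
\]
solve \eqref{vac} and agree with $A$, $\vf$, $f$ over that interval. Now apply Theorem \ref{generic}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

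\paragraph{The conditions are necessary.}
Let $(M,h)$ be complete and Einstein, with indecomposable holonomy algebra $\g\ne\so(1,n+1)$. Its universal cover is complete and has a parallel lightlike line bundle. Theorem \ref{split} gives $\Lambda\le0$, and by Theorem \ref{local} the algebra $\g$ is on the list.

\paragraph{The full algebra.}
For $\Lambda\neq0$, the algebra $\so(1,n+1)$ is realised by de Sitter and anti-de Sitter space. For $\Lambda=0$ we use the bubble metric of \cite{Wit82}, in dimension $n+2$. It arises from the Riemannian Schwarzschild metric on $\rr^2\times S^n$ on replacing the sphere by the de Sitter space $dS_n$ of curvature $1$:
\[
h=(1-\varrho^{1-n})\,d\theta^2+\frac{d\varrho^2}{1-\varrho^{1-n}}+\varrho^2g_{dS_n},\qquad\varrho\ge1,
\]
where $\theta$ has period $4\pi/(n-1)$. This is a warped product over a complete Riemannian plane. Its curvature operator is diagonal in an adapted orthonormal frame. The sectional curvatures of the base, of the mixed planes and of the planes in the fibre are $\varrho^{-n-1}$ times $\half n(n-1)$, $-\half(n-1)$ and $1$. So $h$ is Ricci-flat and its curvature operator is invertible, whence the holonomy algebra is $\so(1,n+1)$.

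The fibre component of a geodesic is a geodesic of $dS_n$ with affine parameter $\int\varrho^{-2}ds$, and the squared speed of its base component has the form $c_1+c_2\varrho^{-2}$. As $\varrho\ge1$, and base and fibre are complete, $h$ is complete.

\paragraph{The special algebras.}
Item 1 is Proposition \ref{negative}. Let $\g$ be as in item 2 or 3. We start from a version of the metrics in \cite{Gal06} and \cite{Gal10} that is cut off in $z$. By Lemma \ref{alg} there are $P_1,\dots,P_N\in\cP(\kk)$ whose values span $\kk$, such that $t(P_1)\neq0$ in item 2 and all $t(P_\nu)$ vanish in item 3. Choose smooth functions $\chi_\nu$ with support in $(\nu-\half,\nu+\half)$ and $\chi_\nu(\nu)=1$, and put
\[
F_{ij}=\sum_\nu\chi_\nu(z)\la P_\nu(y)e_i,e_j\ra,\qquad A_j=\frac13\sum_iy_iF_{ij},\qquad\vf=\frac12\sum_\nu\chi_\nu(z)\la t(P_\nu),y\ra .
\]
The cyclic identity says that $F$ is a closed $2$-form in $y$. Its coefficients are linear, so $F_{ij}=\del_iA_j-\del_jA_i$. The first equation in \eqref{vac} holds by the choice of $\vf$. The right-hand side of the second is a polynomial of degree at most two in $y$, with coefficients smooth in $z$. We apply to it a fixed linear right inverse of $\Delta$ on such polynomials, and add the harmonic polynomial
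\[
f_0=y_1^2+\dots+y_{n-1}^2-(n-1)y_n^2 .
\]
This defines $f$, and the metric $h$ in \eqref{metric} is Ricci-flat. Near $z=0$ we have $A=0$, $\vf=0$ and $f=f_0$. By Theorem \ref{generic} there is a $u\in\cH$ such that $h_u$ is complete and Ricci-flat and $\del^2(f+u)$ is non-degenerate at the origin.

Let $\mathfrak h$ be the holonomy algebra of $h_u$ at the origin. The connection matrix \eqref{conn} of the global frame has values in $\g$, so $\mathfrak h\subset\g$. At the origin, \eqref{curv} shows that $\cur(E_l,Z)$ is the element $\del^2(f+u)e_l$ of $\rr^n$. Hence $\rr^n\subset\mathfrak h$, and $\mathfrak h$ is indecomposable.

On the $z$-axis $F$ and $\vf$ vanish, so parallel transport along it acts trivially on $\g/\rr^n$. Evaluating \eqref{curv} at the points $z=\nu$ of this axis, we find that $\mathfrak h/\rr^n\subset\rr\oplus\kk$ contains all pairs
\[
\big(\la t(P_\nu),e_l\ra,\ P_\nu(e_l)\big).
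\]
So the $\so(n)$-projection of $\mathfrak h$ is $\kk$. In item 3 this gives $\mathfrak h=\kk\ltimes\rr^n$. In item 2 the $\rr$-projection of $\mathfrak h$ is non-zero. Since $h_u$ is Ricci-flat, Theorem \ref{local} excludes a coupling between the two projections, and $\mathfrak h=(\rr\oplus\kk)\ltimes\rr^n$. \qed

\section{Consequences for pp-waves and conformal holonomy}

In item 3 the construction has $\vf=0$, so these algebras are realised by b-complete Ricci-flat metrics. For $\kk=0$ this bears on the Ehlers--Kundt conjecture. After \cite{Cai26a}, one might hope to save the conjecture by asking for the absence of singularities in the stronger sense of \cite{HE73}. This is not possible.

\begin{folg}
For every $n\ge2$ there are b-complete Ricci-flat pp-waves on $\rr^{n+2}$ which are not plane waves.
\end{folg}

\begin{proof}
Apply Theorem \ref{generic} with $A=0$ and $\vf=f=0$. The functions $u\in\cH$ that have non-degenerate $y$-Hessian and a non-zero third $y$-derivative at the origin form a non-empty open set. So one of them gives a b-complete metric. Its holonomy algebra is $\rr^n$, hence $X$ spans the only parallel lightlike line. By \eqref{conn} and \eqref{curv},
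\[
(\nabla_{E_l}\cur)(E_j,Z)E_i=(\del_i\del_j\del_lu)\,X .
\]
On a plane wave, however, $\nabla_Y\cur=0$ for all $Y\in X^\bot$.
\end{proof}

Finally we return to \cite{Lei06}. It is asked there whether a recurrent lightlike vector field together with a totally isotropic Ricci tensor yields a parallel lightlike vector field. This is tied to the difference between a tractor holonomy that preserves a totally isotropic plane and one that fixes a decomposable form on it. Locally the answer is negative by \cite{KG61} and \cite{Gal10}. It stays negative for complete Ricci-flat manifolds.

\begin{folg}
For every $n\ge2$ there is a complete Ricci-flat Lorentzian metric on $\rr^{n+2}$ with a recurrent lightlike vector field and no non-zero parallel vector field. Its conformal holonomy algebra preserves a totally isotropic plane and acts on it with non-zero trace.
\end{folg}

\begin{proof}
Take the metric of Section \ref{proof} with holonomy algebra $(\rr\oplus\so(n))\ltimes\rr^n$. This algebra annihilates no non-zero vector. In the splitting given by a Ricci-flat metric, the tractor connection is \cite[Section 2]{Lei06}
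\[
D_U(\sigma,Y,\rho)=\big(U(\sigma)-h(U,Y),\ \nabla_UY+\rho U,\ U(\rho)\big).
\]
The tractors $I=(1,0,0)$ and $J=(0,X,0)$ span a totally isotropic plane and satisfy $DI=0$ and $DJ=dz\otimes(\vf J-I)$. So the plane is parallel, and $D(I\wedge J)=\vf\,dz\otimes I\wedge J$. The trace of the tractor curvature on the plane is therefore $d\vf\wedge dz$, which does not vanish identically.
\end{proof}

In dimension four such a metric can be written down up to the function $u$. For any non-zero $\chi\in C_c^\infty(\rr)$, the metric
\[
2\,dz\Big(dx+\chi(z)y_1^2\,dy_2+\big(\chi(z)xy_2+\tfrac13\chi(z)^2y_1^4+u\big)dz\Big)+dy_1^2+dy_2^2
\]
solves \eqref{vac} and belongs to the family of Kerr and Goldberg \cite{KG61}. For generic $u\in\cH$ it is complete and has holonomy algebra $(\rr\oplus\so(2))\ltimes\rr^2$.

\end{document}
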